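\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Neg}{\mathsf{Neg}}

\title{A Short Proof of the Universal Definability\\ of Rings of $S$-Integers in Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daans proved that every ring of $S$-integers of a global field has a universal first-order definition in that field with $37$ quantifiers. A short proof of this theorem is given, which needs only nine quantifiers. The definition comes from one equation, expressing that a variable quaternion algebra contains a root of an explicit quadratic polynomial. All characteristics and all finite places are treated alike. The arithmetic input consists of Hensel's Lemma, weak approximation and the Albert--Brauer--Hasse--Noether Theorem.

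\medskip\noindent
2020 Mathematics Subject Classification: Primary 11U99; Secondary 11R52

\noindent
Keywords and Phrases: universal definition, global field, quaternion algebra
\end{abstract}

\section{Introduction}

By a theorem of Koenigsmann \cite{Koe16}, the set $\qq\setminus\zz$ is existentially definable in $\qq$; equivalently, $\zz$ is universally definable in $\qq$. This strengthened results of Robinson \cite{Rob49} and Poonen \cite{Poo09}. It was extended to number fields by Park \cite{Par13}, to global function fields of odd characteristic by Eisentr\"ager and Morrison \cite{EM18}, and to all rings of $S$-integers of all global fields by Daans \cite{Daa21}, whose definition has $37$ quantifiers.

This note gives a short proof of Daans's theorem. We begin with the case of $\zz$ in $\qq$, where the whole idea is already visible. Put
\begin{align*}
N_a(X,Y)&=X^2+XY-aY^2,\\
P_{a,b}(Y_1,Y_2,Y_3)&=a+(1+4a)(Y_1^2-Y_1)+bN_a(Y_2,Y_3),\\
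\delta(a,b)&=\frac{(1+4a)\,b}{a^3(a+b)^2}.
\end{align*}
The values of $P_{a,b}$ are the elements $z^2-z$, where $z$ runs through the elements of reduced trace $1$ in the quaternion algebra $[a,b)_\qq\cong(1+4a,b)_\qq$. At a prime $p$ where this algebra ramifies, the values of $P_{a,b}$ are never divisible by $p$, whereas $\delta(a,b)$ always is (Lemma~\ref{delta}). We claim that for $x\in\qq$
\begin{equation}\label{eqQ}
x\notin\zz\iff\exists a<-\tfrac14\ \ \exists b<0\ \ \exists y\in\qq^3:\ \ \delta(a,b)(x^2+1)=P_{a,b}(y).
\end{equation}
The sign conditions are existential by Lagrange's four-square theorem, so this gives Koenigsmann's theorem.

If the right-hand side holds, then the algebra ramifies at $\infty$, hence by reciprocity at some prime $p$. The equation then forces $p$ to divide the denominator of $x$.

Conversely, let $p$ divide the denominator of $x$. Take $a$ near $-\frac12$ with $X^2-X-a$ irreducible modulo $p$, and take $b$ such that $[a,b)_\qq$ ramifies exactly at $p$ and $\infty$. After multiplication by a square, $b$ is near $-\frac12$ and $v_p(b)=1$. Then $c=\delta(a,b)(x^2+1)$ has the odd negative value $1+2v_p(x)$ at $p$, and $c<-\frac14$ because $\delta(-\frac12,-\frac12)=-4$. Thus $X^2-X-c$ is irreducible over both $\qq_p$ and $\rr$. It therefore has a root in the algebra, and $c$ is a value of $P_{a,b}$.

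\medskip
Over a general global field a finite place takes over the role of $\infty$, and a fixed quaternion algebra replaces Lagrange's theorem. The outcome is the following.

\begin{thm*}
Let $K$ be a global field and $S$ a finite set of valuations on $K$. There is a polynomial $F\in K[X,Y_1,\dots,Y_9]$ such that the ring of $S$-integers equals
\[
\{x\in K\mid \forall y\in K^9: F(x,y)\neq0\}.
\]
In particular, it has a universal definition with $37$ quantifiers in the language of rings with constants for $K$.
\end{thm*}

The plan of prescribing ramification at known places, so that reciprocity produces an unknown one, is taken from \cite{Koe16,Daa21}. The closest predecessor of our argument is Daans's second proof \cite{Daa24}, which gives ten quantifiers. There, too, $x$ is combined with a rational function of $a$ and $b$ which detects ramification, and a quadratic expression in $x$ takes care of the fixed places. The resulting element is then tested for integrality at all ramified places by writing it as a sum of two reduced traces, using a theorem of Poonen, Koenigsmann and Dittmann \cite{Poo09,Koe16,Dit18}. That theorem also underlies \cite{Daa21} and Hu's recent proof \cite{Hu26}. Sun's seven-quantifier definition \cite{Sun26a} refines the same mechanism.

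The simplification here has two sources. First, we never define the semilocal ring of the variable algebra, or any of its ideals. Since we are free to choose $a$ and $b$, we can make a single element have odd negative value at the ramified places, and then the classical embedding criterion is enough. Second, the function $\delta$ detects ramification at every finite place, dyadic or not, for a reason that fits in three lines. No distinction between characteristics remains.

Several auxiliary devices are known. Testing integrality by the splitting of a quaternion algebra or quadratic form over a quadratic extension goes back to \cite{Rob49}; see also \cite{BDD23}. Lemma~\ref{open} is a weak variant of \cite[Section~4]{Daa24} and \cite[Lemma~2.1]{Sun26b}. Adjusting $b$ by a global norm is used in \cite{Sun26a}, and combining definitions with disjoint exceptional sets is used in \cite{Hu26}.

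We claim no record for the number of quantifiers. By considerably longer arguments involving Ch\^atelet surfaces and elliptic curves, Sun \cite{Sun26b} obtains four quantifiers for number fields and three for $\qq$ and for function fields. He also cites an earlier four-quantifier preprint of his, which we have not seen.

Sections~\ref{sectlogic}--\ref{sectopen} collect the ingredients, and the theorem is proven in Section~\ref{sectS}. In Section~\ref{sectfg} it is extended to all finitely generated subrings with fraction field $K$.

\section{Logical preliminaries and notation}\label{sectlogic}

Throughout, $K$ is a global field. A set $D\subseteq K$ is \emph{diophantine with $n$ quantifiers} if $D=\{x\in K\mid\exists y\in K^n:F(x,y)=0\}$ for some $F\in K[X,Y_1,\dots,Y_n]$. The complement of $D$ is then universally definable with $n$ quantifiers. One may always increase $n$ by adding dummy variables. Multiplying polynomials shows that finite unions do not increase $n$.

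We write $\Vv_K$ for the set of $\zz$-valuations on $K$. By a \emph{place} we mean an element of $\Vv_K$ (a \emph{finite} place) or an embedding $K\to\rr$ (a \emph{real} place); complex places play no role. The completion at a place $v$ is denoted by $K_v$. For $t\in K$ and a finite set $T$ of places, put
\begin{align*}
\Neg(t)&=\{v\in\Vv_K\mid v(t)<0\},\\
\Oo_T&=\{x\in K\mid \Neg(x)\subseteq T\}.
\end{align*}
The set $\Neg(t)$ is finite. For $S\subseteq\Vv_K$ finite, $\Oo_S$ is the ring of $S$-integers.

The \emph{$T$-topology} on $K$ is the one induced by the diagonal map $K\to\prod_{v\in T}K_v$. \emph{Weak approximation} is the statement that this map has dense image.

\section{Quaternion algebras}\label{sectquat}

Let $E$ be any field. For $c\in E$ we write $f_c=X^2-X-c$. If $f_c$ is irreducible, then $1+4c\ne0$ and $f_c$ is separable.

For $a,b\in E$ with $(1+4a)b\neq0$, let $[a,b)_E$ be the quaternion algebra with basis $1,u,j,uj$ and relations
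\[
u^2-u=a,\qquad j^2=b,\qquad ju=(1-u)j.
\]
The form $N_a$ is the norm form of $E[u]$, so its non-zero values form a group. If $f_a$ has a root in $E$, then $N_a$ is a product of two independent linear forms and represents every element of $E$. For $z=z_1+z_2u+(z_3+z_4u)j$ the reduced trace and norm are
\[
\Trd(z)=2z_1+z_2,\qquad \Nrd(z)=N_a(z_1,z_2)-bN_a(z_3,z_4).
\]

\begin{prop}\label{basic}
\begin{enumerate}[(a)]
\item The algebra $[a,b)_E$ is a division algebra if and only if $N_a$ does not represent $b$ over $E$.
\item If $f_a$ is irreducible over $E$ and has a root in a quaternion algebra $Q$ over $E$, then $Q\cong[a,b)_E$ for some $b\in E^\times$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Chapitre~I, \S2]{Vig80}; part (b) is the usual consequence of the Skolem--Noether Theorem.
\end{proof}

\begin{lem}\label{values}
Let $Q=[a,b)_E$. Then
\[
P_{a,b}(E^3)=\{z^2-z\mid z\in Q,\ \Trd(z)=1\}.
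\]
If $Q$ is a division algebra and $c\in P_{a,b}(E^3)$, then $f_c$ has no simple root in $E$.
\end{lem}
\begin{proof}
The elements of reduced trace $1$ are $z=y_1+(1-2y_1)u+(y_2+y_3u)j$ with $y\in E^3$, and for these $z^2-z=-\Nrd(z)=P_{a,b}(y)$.

Suppose that $c=z^2-z$ for such an element $z$, and that $r\in E$ is a root of $f_c$. Then $(z-r)(z-1+r)=0$. In a division algebra this gives $z\in\{r,1-r\}$. Hence $2z=\Trd(z)=1$, and $r=1-r$ is a double root.
\end{proof}

\section{Local and global fields}\label{sectlg}

For a quaternion algebra $Q$ over $K$, let $\Delta Q$ be the set of places $v$, real ones included, for which $Q\otimes_KK_v$ is a division algebra. We abbreviate $\Delta([a,b)_K)$ to $\Delta(a,b)$. By Proposition~\ref{basic}(a), this is the set of places $v$ such that $N_a$ does not represent $b$ over $K_v$.

Call $a\in K$ \emph{inert} at $v\in\Vv_K$ if $v(a)\geq0$ and $f_a$ is irreducible over the residue field. In that case $a$ and $1+4a$ are units at $v$, and $f_a$ is irreducible over $K_v$. Inertness depends only on the residue of $a$. Inert elements exist, because the map $z\mapsto z^2-z$ on a finite field is not injective, hence not surjective.

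\begin{lem}\label{local}
Let $v\in\Vv_K$, $a,c\in K$ and $b\in K^\times$.
\begin{enumerate}[(a)]
\item If $v(c)>0$, then $f_c$ has a simple root in $K_v$. If $v(c)$ is negative and odd, then $f_c$ is irreducible over $K_v$.
\item If $a$, $1+4a$ and $b$ are units at $v$, then $N_a$ represents $b$ over $K_v$.
\item If $a$ is inert at $v$, then $v(N_a(x,y))=2\min\{v(x),v(y)\}$ for all $x,y\in K_v$, and $N_a$ represents $b$ over $K_v$ if and only if $v(b)$ is even.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The first statement is Hensel's Lemma. If $c=z^2-z$ and $v(c)<0$, then $v(c)=2v(z)$ is even.

(b) Over the residue field $k$, the form $N_a$ is the norm form of $k\times k$ or of the quadratic extension of $k$, so it represents the residue of $b$. Since $1+4a$ is a unit, the partial derivatives $2X+Y$ and $X-2aY$ have no common non-trivial zero over $k$. Hence Hensel's Lemma applies.

(c) The formula holds because $N_a$ has no non-trivial zero over $k$. It shows that all values of $N_a$ have even valuation. The converse follows from (b) after dividing $b$ by a square.
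\end{proof}

Over $\rr$, the polynomial $f_c$ has a simple root if $c>-\frac14$ and is irreducible if $c<-\frac14$.

\begin{thm}[Albert--Brauer--Hasse--Noether, Hilbert Reciprocity]\label{ABHN}
\ 
\begin{enumerate}[(a)]
\item The sets $\Delta Q$, for $Q$ a quaternion algebra over $K$, are precisely the finite sets of places of even cardinality.
\item A separable quadratic field extension $L/K$ embeds into $Q$ if and only if $L\otimes_KK_v$ is a field for all $v\in\Delta Q$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Main Theorem~14.6.1 and Proposition~14.6.7]{Voi21} or \cite[Chapitre~III, \S3]{Vig80}.
\end{proof}

\begin{cor}\label{global}
Let $T$ be a non-empty finite set of places of even cardinality. Let $c\in K$ be such that $f_c$ is irreducible over $K_v$ for all $v\in T$.
\begin{enumerate}[(a)]
\item There exists $b\in K^\times$ with $\Delta(c,b)=T$.
\item Whenever $\Delta(a,b)=T$, one has $c\in P_{a,b}(K^3)$.
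\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{ABHN} there are quaternion algebras $Q$ with $\Delta Q=T$, and each of them contains a root $z$ of $f_c$. Part (a) now follows from Proposition~\ref{basic}(b). Since $z\notin K$, we have $\Trd(z)=1$, so part (b) follows from Lemma~\ref{values}.
\end{proof}

The next lemma is the key to the proof.

\begin{lem}\label{delta}
Let $v\in\Delta(a,b)$ be a finite place. Then $v(c)\leq0$ for all $c\in P_{a,b}(K^3)$. Furthermore, $v(a)\leq0$ and $v(\delta(a,b))>0$.
\end{lem}
\begin{proof}
The first statement follows from Lemma~\ref{values} over $K_v$ and Lemma~\ref{local}(a). It applies to $a=P_{a,b}(0,0,0)$ and to $a+b=P_{a,b}(0,1,0)$. Hence $\alpha=1/a$ and $\beta=1/(a+b)$ are defined and integral at $v$, and so is
\[
\alpha\,\beta\,(\alpha+4)(\alpha-\beta)=\frac1a\cdot\frac1{a+b}\cdot\frac{1+4a}{a}\cdot\frac{b}{a(a+b)}=\delta(a,b).
\]
If this product were a unit, then each of its four factors would be a unit, and thus so would $a$, $1+4a$ and $b$. By Lemma~\ref{local}(b), this contradicts $v\in\Delta(a,b)$.
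\end{proof}

\section{Open subsets}\label{sectopen}

We have to impose conditions on $a$ and $b$ at finitely many fixed places. There is no need to define these conditions exactly; the following approximation suffices.

\begin{lem}\label{open}
Let $T$ be a non-empty finite set of places of even cardinality, and let $U\subseteq K$ be non-empty and $T$-open. There is a rational function $g\in K(Y_1,Y_2,Y_3)$, whose denominator has no zero in $K^3$, such that $g(K^3)$ is contained in $U$ and has non-empty interior in the $T$-topology.
\end{lem}
\begin{proof}
Let $W$ be the set of $c\in K$ with $v(c)=-1$ for all finite $v\in T$ and $c<-1$ at all real $v\in T$. It is $T$-open, and non-empty by weak approximation. For $c\in W$ and $v\in T$, the polynomial $f_c$ is irreducible over $K_v$. By Corollary~\ref{global} there are $a,b$ with $\Delta(a,b)=T$, and $W\subseteq P_{a,b}(K^3)$.

By Lemmas~\ref{delta} and \ref{values}, every $c\in P_{a,b}(K^3)$ satisfies $v(c)\leq0$ for finite $v\in T$ and $c\leq-\frac14$ at real $v\in T$. So $P_{a,b}$ has no zero in $K^3$, and the set of values of $1/P_{a,b}$ is bounded at each $v\in T$. This set also contains the open set $W^{-1}$. Take $g=e+\varepsilon/P_{a,b}$, where $e\in U$ and $\varepsilon\in K^\times$ is sufficiently small at all places of $T$.
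\end{proof}

\section{Rings of $S$-integers}\label{sectS}

Consider a finite set $T$ of places and an element $t\in K$ such that
\begin{equation}\label{datum}
|T|\text{ is even},\qquad T\text{ contains all real places},\qquad\emptyset\neq\Neg(t)\subseteq T.
\end{equation}
Fix $v_0\in\Neg(t)$. Let $U$ be the set of $a\in K$ which are inert at $v_0$, satisfy $v(a)>0$ for all other finite $v\in T$, and are positive at all real places. Let $U'=\{b\in K\mid v_0(b)=1\}$. Both sets are $T$-open, and non-empty by weak approximation.

For $a\in U$ and $b\in U'$, the elements $a$, $1+4a$ and $a+b$ are units at $v_0$, so they are non-zero. At every $v\in T\setminus\{v_0\}$ the polynomial $f_a$ has a root, so $N_a$ represents every element of $K_v$. Together with Lemma~\ref{local}(c) this gives
\begin{equation}\label{anchor}
\Delta(a,b)\cap T=\{v_0\}\qquad\text{for all }a\in U,\ b\in U'.
\end{equation}

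\begin{lem}\label{main}
Let $A\subseteq U$ and $B\subseteq U'$ have non-empty interior in the $T$-topology, and let $x\in K$. Then $x\notin\Oo_T$ if and only if there exist $a\in A$, $b\in B$ and $y\in K^3$ with
\begin{equation}\label{eq}
\delta(a,b)\,\frac{N_a(x,t)}{a}=P_{a,b}(y).
\end{equation}
\end{lem}
\begin{proof}
Suppose that \eqref{eq} holds. By \eqref{anchor} and Theorem~\ref{ABHN}(a) there exists $w\in\Delta(a,b)\setminus T$. By \eqref{datum}, $w$ is finite and $w(t)\geq0$. Lemma~\ref{delta} gives $w(P_{a,b}(y))\leq0<w(\delta(a,b))$, so
\[
\frac{N_a(x,t)}{a}=\frac{x^2+xt}{a}-t^2
\]
is not integral at $w$. As $t$ and $1/a$ are integral at $w$, it follows that $w(x)<0$. Hence $x\notin\Oo_T$.

Conversely, suppose that $w(x)<0$ for some $w\in\Vv_K\setminus T$. By weak approximation there is $a\in A$ which is inert at $w$. By Corollary~\ref{global}(a) there is $b_0\in K^\times$ with $\Delta(a,b_0)=\{v_0,w\}$. By Lemma~\ref{local}(c), $v_0(b_0)$ and $w(b_0)$ are odd.

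We now move $b_0$ into $B$. Let $B'$ be the set of interior points $b$ of $B$ with $w(b)=1$. It is $(T\cup\{w\})$-open, and by weak approximation it contains some element $b_1$. The form $N_a$ represents $b_1/b_0$ over $K_v$ for every $v\in T\cup\{w\}$: at $v_0$ and $w$ because $b_1/b_0$ has even value, and at the other places because $f_a$ has a root. Approximating these local representations, we find $r,s\in K$ with $b=b_0N_a(r,s)\in B'$. Since $b/b_0$ is a non-zero norm, $\Delta(a,b)=\{v_0,w\}$.

Let $c$ be the left-hand side of \eqref{eq}, and let $v\in\{v_0,w\}$. Then $a$ is inert at $v$ and $v(b)=1$, so $v(\delta(a,b))=1$. By Lemma~\ref{local}(c),
\[
v(c)=1+2\min\{v(x),v(t)\}.
\]
This is odd, and it is negative because $v_0(t)<0$ and $w(x)<0$. Thus $f_c$ is irreducible over $K_{v_0}$ and $K_w$, and Corollary~\ref{global}(b) yields $c\in P_{a,b}(K^3)$.
\end{proof}

\begin{thm}\label{mainthm}
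For every finite $S\subseteq\Vv_K$, the set $K\setminus\Oo_S$ is diophantine with $9$ quantifiers.
\end{thm}
\begin{proof}
First let $(T,t)$ satisfy \eqref{datum}. By Lemma~\ref{open} we may apply Lemma~\ref{main} with $A=g(K^3)$ and $B=h(K^3)$ for suitable rational functions $g$ and $h$. Equation \eqref{eq} is equivalent to
\[
(1+4a)\,b\,N_a(x,t)=a^4(a+b)^2P_{a,b}(y_1,y_2,y_3).
\]
Substitute $a=g(y_4,y_5,y_6)$ and $b=h(y_7,y_8,y_9)$, and clear the denominators, which vanish nowhere. This shows that $K\setminus\Oo_T$ is diophantine with $9$ quantifiers.

Now let $S'$ be the union of $S$ with the set of real places. By weak approximation, choose $t\in K^\times$ such that the disjoint sets $\Neg(t)$ and $\Neg(t^{-1})$ are both non-empty. Put $T_1=S'\cup\Neg(t)$ and $T_2=S'\cup\Neg(t^{-1})$. Where necessary, make the cardinality even by adding a valuation outside $T_1\cup T_2$, using different valuations for the two sets. Then $(T_1,t)$ and $(T_2,t^{-1})$ satisfy \eqref{datum}, and $T_1\cap T_2=S'$. Therefore
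\[
K\setminus\Oo_S=(K\setminus\Oo_{T_1})\cup(K\setminus\Oo_{T_2})
\]
is diophantine with $9$ quantifiers.
\end{proof}

Passing to the complement gives the theorem stated in the introduction.

\section{Finitely generated subrings}\label{sectfg}

The passage to finitely generated subrings follows \cite[Section~8]{Daa21}. Lemma~\ref{open} allows us to keep the number of quantifiers fixed. A bound independent of the subring is also obtained in \cite{Sun26b}.

\begin{cor}
Let $R$ be a finitely generated subring of $K$ with fraction field $K$. Then $R$ has a universal definition in $K$ with $9$ quantifiers.
\end{cor}
\begin{proof}
Let $S$ be the finite set of valuations at which some generator of $R$ has negative value. The integral closure of $R$ is the intersection of the valuation rings of $K$ containing $R$, which is $\Oo_S$. The integral closure of a finitely generated domain is a finite module over it \cite[7.7.4]{EGA}, so $r\Oo_S\subseteq R$ for some $r\in R\setminus\{0\}$.

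Choose a non-empty finite set $T\subseteq\Vv_K\setminus S$ of even cardinality which contains all $v\notin S$ with $v(r)>0$. Put
\[
H=\{x\in K\mid v(x)\geq v(r)\text{ for all }v\in T\}.
\]
Then $H\cap\Oo_S=r\Oo_S$, and this ideal has finite index in $\Oo_S$ because the residue fields are finite. Hence $\Oo_S\setminus R$ is a finite union of cosets $z_i+r\Oo_S$, and
\[
K\setminus R=(K\setminus\Oo_S)\cup\bigcup_i(z_i+H).
\]
By Lemma~\ref{open} there is a set $g(K^3)\subseteq H$ which contains a coset of a $T$-open subgroup of $H$. Such a subgroup has finite index, so $H$ is a finite union of translates of $g(K^3)$. Each $z_i+H$ is therefore diophantine with $3$ quantifiers, and Theorem~\ref{mainthm} completes the proof.
\end{proof}

\end{document}
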